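\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,booktabs,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\usepackage{xurl}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ind}{\mathbf 1}
\newcommand{\chmax}{\operatorname{chmax}}
\newcommand{\chmin}{\operatorname{chmin}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\Raise}{\operatorname{Raise}}
\title{Monotone Grid Range Sums without Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that $N$ rectangle $\chmax$ updates and rectangle sum queries on a two-dimensional grid can be processed online in deterministic $\Ot(N^{5/3})$ time, and likewise for $\chmin$ and for assignments. This implies the main theorem of di Gravina and Di Gregorio (2026), namely $N^{1+\omega/(\omega+1)+o(1)}$ offline time and $\Ot(N^{7/4})$ combinatorial time, for every value of the matrix multiplication exponent $\omega$. The proof is also simpler. It uses one standard amortized tree, and evaluates the margins of each query by brute force. A short reduction from $5$-clique shows that the exponent $5/3$ is conditionally optimal for combinatorial algorithms.
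\end{abstract}

\section{Introduction}
In a Grid Range problem, a large implicit array is modified and queried one box at a time. Sums are difficult to maintain under $\chmax$, because the effect of an update depends on every value it meets. Lau and Ritossa~\cite{lr} left open whether the two-dimensional problem has a truly subquadratic algorithm. Di Gravina and Di Gregorio found one, with offline time $N^{1+\omega/(\omega+1)+o(1)}$ and combinatorial time $\Ot(N^{7/4})$~\cite[Theorem~5]{dd}. They also attain the latter bound online~\cite[Theorem~9]{dd}.

Their proof cuts every query along the cells of a spatial partition, and its hard step is to sum the resulting strips of cells. Offline, histories of histograms are encoded by range trees and comparison labels as masked products of sparse matrices. Online, a separate heavy--light scheme is used. We remove this step altogether. We use thinner slabs, each crossed by at most $D\approx N^{1/3}$ updates, and \emph{never ask for the sum of part of a cell}. A query consists of whole cells and at most four margins, each inside one slab. The updates crossing that slab cut the margin into $O(D^2)$ boxes, and we simply go through them. The total time is $\Ot(N^2/D+ND^2)$.

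\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllcc@{}}\toprule
Source & Updates & Model & Algebraic exponent & Combinatorial exponent\\\midrule
\cite{lr} & $\set$ & online & $5/4+\omega/(\omega+1)$ & --\\
\cite{dd} & $\chmax,\ \chmin,\ \set$ & offline & $1+\omega/(\omega+1)$ & $7/4$\\
\cite{dd} & $\chmax,\ \chmin,\ \set$ & online & -- & $7/4$\\
Theorem~\ref{thm:main} & $\chmax,\ \chmin,\ \set$ & online & -- & $5/3$\\\bottomrule
\end{tabular}
\caption{Total-time exponents for 2D sum queries, with one update type per instance. At $\omega=9/4$, the algebraic exponent of~\cite{dd} is $22/13$.}
\end{table}

Since $\omega\ge2$, we have $5/3\le1+\omega/(\omega+1)$. Theorem~\ref{thm:main} therefore contains all of Theorem~5 of~\cite{dd} and the planar case of their Theorem~9, with no arithmetic assumption. Their separate results on additions, static queries and dimensions above two are not treated here.

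The ingredients are known, and we prove each one that we use. Slabs cut into trellised cells are due to Overmars and Yap~\cite{oy}, and were made online in~\cite{lr}. Lemma~\ref{lem:beats} and its potential argument are Ji's \emph{segment tree beats}~\cite{ji}. From~\cite{dd} we take the histograms at the nodes of an axis tree, the rule for updating a cell's sum, and the rebuilding of a cell from a baseline and its strips. What is new is the treatment of queries, together with the lower bound of Section~\ref{sec:lower}.

\paragraph{Model.} All entries of the grid $[s]^2$ start at zero, and we pad $s$ to a power of two. An update with weight $w$ replaces each value $z$ in a rectangle by $\max(z,w)$, $\min(z,w)$ or $w$; these are $\chmax$, $\chmin$ and $\set$. A query returns the sum over a rectangle. As in~\cite{dd}, there are $N$ operations, $s$ and the signed integer weights are polynomial in $N$, and the machine is a word RAM. The notation $\Ot$ hides powers of $\log N$. A set \emph{crosses} another if it meets it without containing it. An interval crosses at most two dyadic intervals of each length, and is a disjoint union of $O(\log s)$ maximal dyadic intervals.

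\section{Two basic tools}
\subsection{Lazy updates on a tree of regions}
The \emph{summary} of a set $v$ of positions consists of its least value $m_v$, the number $c_v$ of positions with that value, the next larger value $m'_v$ ($\infty$ if there is none), and the sum $\sigma_v$. The summary of a disjoint union is computed from those of its two parts in constant time. Let $\delta(v)$ be the number of distinct values in $v$, minus one.

Consider a binary tree of sets of positions, in which every internal node is the disjoint union of its two children. Each node stores a summary, which may be out of date. Each leaf has its own structure, which applies updates to the leaf and returns its summary. To perform a $\chmax$ with range $R$ and weight $w$, call $\Raise(v,R,w)$ at the root. A call executes the first case that applies:
\begin{enumerate}
\item If $R$ misses $v$, do nothing.
\item If $v$ is a leaf, pass the update to its structure.
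\item If $v\subseteq R$ and $w<m'_v$, \emph{lift} $v$: when $w>m_v$, add $c_v(w-m_v)$ to $\sigma_v$ and set $m_v=w$.
\item Otherwise \emph{push} $v$, that is, call $\Raise(u,u,m_v)$ for both children $u$. Then call $\Raise(u,R,w)$ for both children, and recompute the summary of $v$ from theirs.
\end{enumerate}
To \emph{read} a node, push its proper ancestors from the root down. Between updates the tree may grow: we read a leaf and give it two children that hold the current values.

\begin{lemma}[Segment tree beats]\label{lem:beats}
Reading a node gives its true summary, using two calls per ancestor. Any $n$ updates make $O(n+K+\Delta)$ calls. Here $K$ counts the pairs of an update and a node it crosses, and $\Delta$ is the sum of $\delta(v)$ over all nodes, each measured when it joins the tree.
\end{lemma}
\begin{proof}
For correctness, it suffices by induction to show that pushing a node $v$ with a true summary brings its children up to date. The children were up to date after $v$ last accessed or created them. Since then, values in $v$ have changed only through lifts at $v$ or its ancestors. Each such change raised all the minimal positions of $v$ to a common value below $m'_v$. The net effect is thus a $\chmax$ with the present $m_v$, and $m_v<m'_v\le m'_u$ for the stored summary of either child $u$. So both calls of the push end in case 2 or 3, and apply exactly this effect.

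Only case 4 makes further calls, four of them. It occurs at most $K$ times at crossed nodes. At a node $v\subseteq R$ it requires $w\ge m'_v$, so the update merges the two least values of $v$ and $\delta(v)$ drops. An update creates no value other than $w$, and if it covers $v$ and changes it, then the old minimum disappears. Hence $\delta(v)$ grows only when $v$ is crossed, and then by at most one. There are therefore at most $K+\Delta$ drops.
\end{proof}

\subsection{Lines and trellised cells}
\begin{lemma}[Lines]\label{lem:line}
An initially zero array $f$ on a dyadic interval supports the following operations online, in $\Ot(1)$ amortized time:
\begin{enumerate}[label=\textup{(\alph*)}]
\item apply $\chmax$ with weight $w$ to an interval, and report the changed entries in disjoint groups $(c,a)$, meaning that $c$ entries rose from $a$ to $w$;
\item given an interval $I$ and a number $\theta$, return $S_f(I,\theta)=\sum_{x\in I}\max(f(x),\theta)$;
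\item given $\theta$, return the number of entries at most $\theta$ and the least entry above $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:beats} on the tree of all dyadic subintervals, allocating a node with zero contents when it is first touched. Leaves are single positions, so we treat their updates as lifts. We have $\Delta=0$, and each update crosses $O(\log s)$ nodes.

Each node also stores the histogram of its values in a balanced search tree, with subtree totals of the counts and of the values. A lift that changes $v$ moves $c_v$ units from key $m_v$ to a larger key. Record this move at $v$. Unless the lift is part of a push, also record it at all ancestors of $v$, and report the group for (a). A node's histogram is then up to date whenever its summary is. The root histogram answers (c). For (b), read the $O(\log s)$ nodes that partition $I$. Each contributes $\theta$ times its number of entries at most $\theta$, plus the sum of its larger entries.
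\end{proof}

\begin{lemma}[Trellised cells]\label{lem:cell}
Let $X,Y$ be dyadic intervals, and let $X\times Y$ be initially zero. Under $\chmax$ updates that each span its full height or its full width, its summary can be maintained online in $\Ot(1)$ amortized time.
\end{lemma}
\begin{proof}
Send the full-height updates to a line $f$ on $X$, and the others to a line $g$ on $Y$. The value at $(x,y)$ is $\max(f(x),g(y))$. A reported group $(c,a)$ of $f$ increases the sum by
\[
c\,\bigl(S_g(Y,w)-S_g(Y,a)\bigr),
\]
and symmetrically for $g$. The least value is $m=\max(\min f,\min g)$, and it occurs $|\{f\le m\}|\cdot|\{g\le m\}|$ times. The next value is the least entry of $f$ or $g$ above $m$. Lemma~\ref{lem:line} supplies all these numbers.
\end{proof}

\section{Online sums with monotone updates}
\begin{theorem}\label{thm:main}
Online 2D Grid Range $(\sum,\chmax)$ has a deterministic combinatorial algorithm with total time $\Ot(N^{5/3})$. So do $(\sum,\chmin)$ and $(\sum,\set)$.
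\end{theorem}

\paragraph{Slabs.} Suppose for now that $N$ is known, and put $D=\lceil N^{1/3}\rceil$. An update crosses a dyadic interval of an axis if its range on that axis does. The interval is \emph{light} while at most $D$ updates have crossed it, and \emph{heavy} afterwards. Unit intervals are light, and the parent of a heavy interval is heavy. The maximal light intervals therefore partition each axis; we call them x-slabs and y-slabs.

An update crosses $O(\log s)$ intervals. So we can keep the list of updates crossing each interval, and only $\Ot(N/D)$ intervals ever become heavy. Every slab is a whole axis or a child of a heavy interval. Hence only $\Ot(N/D)$ slabs ever appear.

\begin{lemma}[One slab]\label{lem:slab}
Let $Y$ be a dyadic interval of the y-axis. An online structure can process the updates, for as long as $Y$ is light, in $\Ot(N)$ total time, while returning the sum over
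\begin{enumerate}[label=\textup{(\alph*)}]
\item any rectangle inside $[s]\times Y$, in $\Ot(D^2)$ amortized time;
\item $I\times Y$, for any interval $I$ made of whole x-slabs, in $\Ot(1)$ amortized time.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an update \emph{long} if its y-range contains $Y$, and \emph{short} if it crosses $Y$. There are at most $D$ short updates. Updates of neither kind change no value in $[s]\times Y$, but the structure counts all updates in its own copy of the crossing lists.

\emph{Margins.} Send the x-ranges of the long updates to a line $f$. The value at $(x,y)$ is $\max(f(x),h(x,y))$, where $h(x,y)$ is the maximum of zero and the weights of the short updates containing $(x,y)$. Extending the sides of the short updates cuts a query rectangle into $O(D)$ rows of $O(D)$ boxes, with $h$ constant on each box. Sweep each row, keeping the active short updates in a heap, to find these constants. A box $I'\times J'$ with $h=\theta$ contributes $|J'|\,S_f(I',\theta)$. This proves (a).

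\emph{Cells.} Call a dyadic x-interval \emph{split} if it is heavy or crossed by a short update. The parent of a split interval is split. Thus the rectangles $X\times Y$, where $X$ is the whole axis or a child of a split interval, form a binary tree $T$ with $\Ot(N/D+D)$ nodes. Its leaves are the \emph{cells}. A long update spans the full height of any cell it meets. A short update spans the full width, since it does not cross the cell's x-interval. We may therefore run Lemma~\ref{lem:beats} on $T$, with Lemma~\ref{lem:cell} at the leaves. Every x-slab gives a node of $T$, so in (b) we only need to read the $O(\log s)$ nodes that partition $I\times Y$.

\emph{Growth.} Only the intervals crossed by a new update can become split. We subdivide their cells from the top down, before applying that update. To subdivide $X\times Y$, read its minimum $m$. Both $X$ and $Y$ were light until now, so at most $2D$ earlier updates cross one of them. Any other earlier update either misses the cell, or covers it and has weight at most $m$. We can thus build each half from zero, by a $\chmax$ with $m$ on the entire half followed by those at most $2D$ updates. This takes $\Ot(D)$ time, and each new leaf has $\delta\le2D$.

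\emph{Cost.} Both $\Delta$ and the total time for growth are $\Ot((N/D+D)D)=\Ot(N)$. A long update crosses $O(\log s)$ nodes of $T$, and a short one at most all of them. So $K=\Ot(N+D(N/D+D))=\Ot(N)$. By Lemma~\ref{lem:beats} the updates make $\Ot(N)$ calls, and each call takes $\Ot(1)$ amortized time.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.62cm,y=0.5cm,font=\small]
\fill[gray!40] (0.6,0.5) rectangle (9.3,5.5);
\fill[gray!8] (1.5,1) rectangle (8.5,5);
\foreach \x in {0,1.5,3,5.5,7,8.5,10} \draw[gray!80] (\x,0)--(\x,6);
\foreach \y in {0,1,2,4,5,6} \draw[gray!80] (0,\y)--(10,\y);
\draw[very thick] (0.6,0.5) rectangle (9.3,5.5);
\draw[thick] (0.6,1)--(9.3,1) (0.6,5)--(9.3,5) (1.5,1)--(1.5,5) (8.5,1)--(8.5,5);
\node at (4.25,3) {core};
\node[anchor=west] at (10.4,3) {margin};
\draw[->] (10.4,3)--(8.9,3);
\end{tikzpicture}
\caption{A query consists of a core aligned with the slabs and at most four margins. Each margin lies in a single slab and is evaluated in one piece.}
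\label{fig:query}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the structure of Lemma~\ref{lem:slab} for every y-slab and, with the axes exchanged, for every x-slab. When an update makes a slab heavy, discard its structure, and build one for each new slab by replaying all updates so far. Each of the $\Ot(N/D)$ structures ever built processes one prefix of the updates. Together they take $\Ot(N^2/D)$ time.

For a query $I\times J$, let $I^\circ$ and $J^\circ$ be the unions of the slabs contained in $I$ and in $J$. Partition the query as in Figure~\ref{fig:query}:
\[
I\times J=(I^\circ\times J^\circ)\ \sqcup\ \bigl(I\times(J\setminus J^\circ)\bigr)\ \sqcup\ \bigl((I\setminus I^\circ)\times J^\circ\bigr).
\]
The first part is summed by Lemma~\ref{lem:slab}(b), once for each y-slab in $J^\circ$. The second lies in at most two y-slabs and the third in at most two x-slabs, so Lemma~\ref{lem:slab}(a) handles them. A query thus takes $\Ot(N/D+D^2)$ amortized time, and the total is $\Ot(N^2/D+ND^2)=\Ot(N^{5/3})$. If $N$ is unknown, double a guess for it and replay the updates each time it is exceeded.

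For $\chmin$, negate all weights and answers. For $\set$, use the timestamp reduction of~\cite{lr,dd}. Let $C$ exceed twice the bound on absolute weights. Replace the $t$-th assignment, of weight $w_t$, by a $\chmax$ with weight $Ct+w_t$ in one grid and $Ct$ in a second grid. Both sequences are positive and increasing, so the last update covering a point wins in both grids. Their difference is the required grid.
\end{proof}

\section{Conditional optimality}\label{sec:lower}
The combinatorial $5$-clique hypothesis states that, for every $\varepsilon>0$, no combinatorial algorithm detects a $5$-clique in an $n$-vertex graph in $O(n^{5-\varepsilon})$ time. See~\cite{chan,jx} for earlier clique reductions to geometric and dynamic problems. The reduction below borrows the second-difference identity of~\cite[Theorem~10]{dd}. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
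Under this hypothesis, none of the three problems of Theorem~\ref{thm:main} has a combinatorial $O(N^{5/3-\varepsilon})$-time algorithm for any $\varepsilon>0$, even offline.
\end{theorem}
\begin{proof}
Number the vertices $1,\ldots,n$. Index columns by triples $(a,c,b)$ and rows by triples $(p,q,b')$, in lexicographic order. For each $\eta\in\{-1,0,1\}$, build a grid $V_\eta$ with these updates:
\begin{itemize}
\item weight $b$ on column $(a,c,b)$, whenever $abc$ is a triangle;
\item weight $b'+\eta$ on row $(p,q,b')$, whenever $pqb'$ is a triangle;
\item weight $n+1$ on the rectangle $(a,*,*)\times(p,q,*)$, whenever $pqa$ is not a triangle.
\end{itemize}
Issue them in nondecreasing order of weight, so that $\chmax$ and $\set$ agree. Put $Z=V_1-2V_0+V_{-1}$. For integers $b,b'$,
\[
\max(b,b'+1)-2\max(b,b')+\max(b,b'-1)=\ind_{b=b'}.
\]
Hence $Z$ is $1$ where $b=b'$ and $abc$, $pqb$, $pqa$ are all triangles, and is $0$ elsewhere.

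For $c=1,\ldots,n$, query the $n^2$ row groups $(p,q,*)$, apply weight $n+1$ to the $n$ column groups $(a,c,*)$, and query the row groups again. This clears $Z$ on those columns. The drop in the sum of $Z$ over $(p,q,*)$ therefore counts the pairs $(a,b)$ for which $abc$, $pqb$ and $pqa$ are triangles. A $5$-clique exists exactly when this drop is positive for some triangle $pqc$. Each grid receives $O(n^3)$ operations, so exponent $5/3-\varepsilon$ would detect a $5$-clique in time $O(n^{5-3\varepsilon}+n^3)$. Negating the weights gives the claim for $\chmin$.
\end{proof}

\section{Discussion}
Strip queries in a trellised cell are as hard as masked matrix products~\cite[Theorem~10]{dd}. There is no conflict with Theorem~\ref{thm:main}, because our cells only report their own summaries. We do not know whether matrix multiplication can bring the offline exponent below $5/3$. Nor does the argument extend directly to mixed additions and assignments. There the change in a cell's sum depends on the old sum of the overwritten strip, and we have no analogue of Lemma~\ref{lem:cell}.

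\paragraph{Use of generative AI.} This paper, including its proofs, was written by an AI model.

\end{document}
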